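\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pre}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{obs}[theo]{Observation}
\newtheorem{rem}[theo]{Remark}

\title{Embedding into low complexity graphic metrics\\ by labelling the host graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ and $H$ be connected unweighted graphs with shortest path metrics $D_G$ and $D_H$. A map $F:V(G)\to V(H)$ is a \emph{non-contracting embedding of distortion $d$}, or a \emph{$d$-embedding}, if
$$
D_G(x,y)\le D_H(F(x),F(y))\le d\cdot D_G(x,y)\qquad\mbox{for all }x,y\in V(G).
$$
Ghosh, Kolay and Mishra proved that finding such a map is fixed parameter tractable (FPT) in $d$, the maximum degree of $H$ and the connected treewidth of $H$. We give a short proof of this theorem, with a better running time. Instead of constructing $F$, we construct $F^{-1}$, extended to all of $H$ with values in the injective hull of $G$. Apart from one count, all conditions on this map are local, so textbook dynamic programming finds it. The only real work is a bound on the size of the hull. The same reformulation gives their other three algorithms for unweighted graphs: for cycles, for bijections onto graphs of bounded treewidth, and for generalized theta graphs.
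\end{abstract}

\section{Introduction}

Many problems about distances are easy on a path or a tree. An embedding of small distortion into such a host transfers solutions back to the original space, at a loss bounded by the distortion~\cite{LLR95}. This raises the problem of deciding whether a given graph $G$ has a $d$-embedding into a given simple host $H$, known as {\sc Graph Metric Embedding}.

\subsection{Earlier algorithms for low complexity hosts}

B\u{a}doiu et al.~\cite{B05} solved the problem for paths in time $n^{O(d)}$, and Fellows et al.~\cite{F13} gave FPT algorithms for paths and for trees of bounded degree. Kenyon et al.~\cite{KRS09} had earlier treated bijections onto such trees. Nayyeri and Raichel~\cite{NR17} gave an approximation scheme for weighted hosts of bounded treewidth and doubling dimension. Carpenter et al.~\cite{C18} gave an FPT algorithm for a variant in which the host may be any subdivision of a fixed graph.

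Ghosh, Kolay and Mishra~\cite{GKM} extended the theorem on trees to hosts of bounded degree and bounded connected treewidth, and we know of no other proof of this extension. Like the proof in~\cite{F13}, theirs glues partial embeddings along a tree and has to enforce two global conditions. First, each vertex of $G$ must be placed exactly once. For this, the components of $G$ outside each partial embedding are tracked. Second, no distance may be contracted. For this, each state carries lists of \emph{types}, subject to rules of compatibility, agreement and succession. The succession rule alone has eight cases, which must be shown both necessary and sufficient.

\subsection{Our contributions}

We remove both mechanisms by labelling the vertices of $H$. Let $n=|V(G)|$ and $N=|V(H)|$, and let $\Delta\ge2$ bound the degrees of $H$.

Mark some vertices of $H$ with vertices of $G$, allowing repetitions, so that each mark sees all neighbours of its label within distance $d$. Then every vertex of $G$ occurs. Hence repetitions are excluded just by asking for $n$ marks. Non-contraction says that this marking is $1$-Lipschitz. If we also label the unmarked vertices, with points of a large enough space $K\supseteq V(G)$, then this can be checked edge by edge. It remains to choose $K$.

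\begin{itemize}
\item[(a)] {\bf Section~\ref{sec:cycle} treats cycles in time $n^2\cdot d^{O(1)}(4d+2)^{4d}$.} Here $K=V(G)$ suffices. The bound in~\cite{GKM} is $O(n^3d^{2d+3}(4d(2d+2))^{4d+4})$.

\item[(b)] {\bf Section~\ref{sec:bij} treats bijections onto hosts of treewidth $\alpha$ in time $n^{\alpha+2}\,2^{\alpha\Delta^{O(d)}}+2^{O(\alpha^3)}n$.} Again $K=V(G)$. The bound in~\cite{GKM} is $n^{\alpha+3}(\alpha\Delta^{d+1})^{\Delta^{O(\alpha d^2)}}$.

\item[(c)] {\bf Section~\ref{sec:ctw} proves the main theorem: hosts of connected treewidth less than $\mu$ are handled in time $h(d,\Delta,\mu)\cdot nN+n^{O(1)}$.} Here $K$ is the injective hull of $G$. The function $h$ is within the bound of~\cite{GKM}, and $nN$ replaces $n^2N$. This section depends only on Section~\ref{sec:prelim}.

\item[(d)] {\bf Section~\ref{sec:theta} treats generalized theta graphs with $k$ paths in time $O(N)+n^5(2kd)^{O(kd)}$.} In~\cite{GKM} the coefficient of $n^5$ is doubly exponential in $kd$.
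\end{itemize}

The injective hull is due to Isbell~\cite{I64} and Dress~\cite{D84}; for its integer version see~\cite{JMP86,P87,CCGHO}. Our bound on its size is a quantitative relative of a theorem of Lang~\cite{L13}, by which locally finite hyperbolic graphs have locally finite hulls. The proof classifies vertices by their distances to a separator. That idea also underlies the types of~\cite{F13,GKM}, but here it is used once, for counting, and is no part of the algorithm. We prove everything we need about hulls. The only results quoted without proof concern tree decompositions.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}

The graphs $G$ and $H$ are connected, $2\le n\le N$, and $d$ is a positive integer. We write $B_H(X,r)$ for the set of vertices within distance $r$ of a vertex or vertex set $X$. The diameter of a vertex set is measured in the whole graph. A map is \emph{$1$-Lipschitz} if it increases no distance. A $d$-embedding $F$ is injective, so
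\begin{equation}\label{eq:ball}
|B_G(x,r)|\le |B_H(F(x),dr)|\le\Delta^{dr+1}.
\end{equation}

The parameters are part of the input. Our algorithms output only correct embeddings. We may therefore bound their running times assuming that a $d$-embedding exists, and let them answer no when the bound is exceeded.

\subsection{Tree decompositions}

A \emph{tree decomposition} of a graph is a tree $T$ with a \emph{bag} $X_u$ of vertices for each node $u$, such that each edge lies in a bag and the nodes whose bags contain a given vertex form a nonempty subtree. Consequently, for each connected vertex set $C$, the nodes whose bags meet $C$ form a subtree $T_C$. We also use that pairwise intersecting subtrees of a tree have a common node.

The \emph{treewidth} is less than $\mu$ if some decomposition has bags of size at most $\mu$. The \emph{connected treewidth} is less than $\mu$ if, in addition, the bags can be taken connected. A cycle is \emph{geodesic} if its distances agree with those of the graph; such a cycle is induced.

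\begin{pre}\label{pre:td}
\begin{itemize}
\item[(i)] {\rm\cite{Bod96}} If $H$ has treewidth at most $\alpha$, then a decomposition with $O(N)$ nodes and bags of size at most $\alpha+1$ can be found in time $2^{O(\alpha^3)}N$.
\item[(ii)] {\rm\cite{DG07}} If $H$ has a decomposition with bags of diameter at most $\lambda$, then one with $O(N)$ nodes and bags of diameter at most $3\lambda+1$ can be found in linear time, by breadth first layering.
\item[(iii)] {\rm\cite{DM18}} If $H$ is not a tree, has treewidth less than $k$ and has no geodesic cycle longer than $\ell$, then its connected treewidth is less than $f(k,\ell)=k+\binom k2(\ell(k-2)-1)$.
\end{itemize}
\end{pre}

Given a tree decomposition of $H$, we call $Y_u=B_H(X_u,d)$ the \emph{window} at $u$.

\begin{obs}\label{obs:windows}
The windows form a tree decomposition of $H$. If $F$ is a $d$-embedding, then the sets $F^{-1}(Y_u)$ form a tree decomposition of $G$.
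\end{obs}

\begin{proof}
We have $a\in Y_u$ exactly when $X_u$ meets the connected set $B_H(a,d)$, so these nodes $u$ form a subtree. Edges of $H$ are covered since $X_u\subseteq Y_u$. If $xy\in E(G)$ and $F(x)\in X_u$, then $F(x),F(y)\in Y_u$.
\end{proof}

\subsection{Metric embedding as a labelling problem}

\begin{defi}
A \emph{marking} is a map $g:M\to V(G)$ on a set $M\subseteq V(H)$ of \emph{marks}. A mark $a$ is \emph{satisfied} if every neighbour of $g(a)$ in $G$ equals $g(b)$ for some mark $b\in B_H(a,d)$. The marking is \emph{closed} if all its marks are satisfied.
\end{defi}

The inverse of a $d$-embedding is a closed marking with $n$ marks. The next lemma is a partial converse. Its proof is the usual one that a locally surjective homomorphism to a connected graph is surjective (see~\cite{FK08}).

\begin{lem}\label{lem:count}
A nonempty closed marking has at least $n$ marks. If it has exactly $n$, then it is a bijection onto $V(G)$, and its inverse $F$ satisfies $D_H(F(x),F(y))\le d\cdot D_G(x,y)$ for all $x,y$.
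\end{lem}

\begin{proof}
The set $g(M)$ is nonempty and contains the neighbours of all its members, so it is $V(G)$. If $|M|=n$, then $g$ is a bijection. Satisfaction then gives the inequality for edges $xy$, and the triangle inequality gives it for all pairs.
\end{proof}

\begin{defi}
Let $(K,D_K)$ be a finite metric space containing $(V(G),D_G)$ as a subspace. A \emph{$K$-labelling} of $Y\subseteq V(H)$ consists of a map $g:Y\to K$ and a set $M\subseteq Y$ of marks, such that $g(M)\subseteq V(G)$ and $D_K(g(a),g(b))\le1$ for all adjacent $a,b\in Y$. A \emph{solution} is a $K$-labelling of $V(H)$ in which $g|_M$ is closed and $|M|=n$.
\end{defi}

\begin{obs}\label{obs:solution}
Every solution yields the $d$-embedding $(g|_M)^{-1}$, by Lemma~\ref{lem:count} and because $g$ is $1$-Lipschitz by the triangle inequality. Conversely, if $F$ is a $d$-embedding, then every $1$-Lipschitz map $V(H)\to K$ extending $F^{-1}$ is a solution, with the image of $F$ as its set of marks.
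\end{obs}

Solutions are found by standard dynamic programming, which we spell out once.

\begin{lem}\label{lem:dp}
Suppose we are given a tree decomposition of $H$ with $O(N)$ nodes and windows of size at most $\omega$, and for each node $u$ a list of at most $L$ $K$-labellings of $Y_u$, where $L\ge|K|$. Call a labelling of $V(H)$ \emph{listed} if its restriction to each window is in that window's list. In time $NL\omega^{O(1)}$ we can find, if they exist,
\begin{itemize}
\item[(i)] a listed labelling with the least positive number of marks;
\item[(ii)] a listed solution.
\end{itemize}
\end{lem}

\begin{proof}
(i) By Observation~\ref{obs:windows}, a listed labelling is the same as a choice of one entry from each list such that entries at adjacent nodes agree on their common vertices. Root the tree. For an entry $\lambda$ at $u$ with marks $M$, let $c(u,\lambda)$ be the set of possible numbers of marks in such choices on the subtree of $u$ that use $\lambda$. Then
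$$
c(u,\lambda)=|M|+\sum_{v\text{ child of }u}\Big(\bigcup_{\lambda'}c(v,\lambda')-|M\cap Y_v|\Big),
$$
where $\lambda'$ runs over the entries at $v$ that agree with $\lambda$, and sets are added elementwise. The two smallest elements of a union or sum depend only on the two smallest elements of each term. So we store only these, and they suffice to give the least positive value at the root. Agreeing entries are grouped by radix sort in time $O(L\omega)$ per tree edge, and the labelling is recovered by backtracking.

(ii) At each node $u$, delete the entries with an unsatisfied mark in $X_u$; this can be seen within $Y_u$. The listed labellings that survive are exactly the closed ones. Apply (i) and Lemma~\ref{lem:count}, accepting the result if it has $n$ marks.
\end{proof}

\section{Embedding into cycles}\label{sec:cycle}

Here and in Sections~\ref{sec:bij} and~\ref{sec:theta} we take $K=V(G)$, and speak of \emph{$G$-labellings}.

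\begin{obs}\label{obs:list}
If $H[Y]$ has at most $c$ components and $G$ has maximum degree $\Delta_G$, then $Y$ has at most $n^c(2\Delta_G+2)^{|Y|}$ $G$-labellings. To list them, choose one label in each component, continue along a spanning forest, choose the marks, and test the remaining edges.
\end{obs}

\begin{obs}\label{obs:walk}
Let $F$ be a $d$-embedding, and let $P$ be a path or cycle in $H$ that meets its image. Then $F^{-1}|_P$ extends to a $G$-labelling of the graph $P$. Indeed, consecutive images $F(x),F(y)$ are at least $D_G(x,y)$ steps apart on $P$, so the label can follow a shortest path from $x$ to $y$ and then wait. On a path, the label stays constant before the first image and after the last.
\end{obs}

\begin{theo}
Given $G$, $d$ and the length $N$ of a cycle $H$, we can find a $d$-embedding of $G$ into $H$, or decide that none exists, in time $n^2\cdot d^{O(1)}(4d+2)^{4d}$.
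\end{theo}

\begin{proof}
Number the cycle $0,\ldots,N-1$ and fix $z\in V(G)$. By rotation we may require $F(z)=0$. Then only vertices within distance $dn$ of $0$ are used, and only distances below $dn$ occur. These do not depend on $N$ once $N\ge3dn$, so we may assume $N\le3dn$.

Take the bags $\{0,i,i+1\}$ for $1\le i\le N-2$. Each window has at most $4d+3$ vertices and at most two components, and $\Delta_G\le2d$ by~\eqref{eq:ball}. List the $G$-labellings with $g(0)=z$. Since one label is prescribed, there are at most $n(4d+2)^{4d+3}$ per window. If $G$ embeds, then Observations~\ref{obs:walk} and~\ref{obs:solution} give a listed solution, and Lemma~\ref{lem:dp} finds one.
\end{proof}

\section{Bijective embedding into graphs of bounded treewidth}\label{sec:bij}

\begin{theo}
If $N=n$ and $H$ has treewidth at most $\alpha$, then we can find a bijective $d$-embedding of $G$ into $H$, or decide that none exists, in time $n^{\alpha+2}\,2^{\alpha\Delta^{O(d)}}+2^{O(\alpha^3)}n$.
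\end{theo}

\begin{proof}
The inverse of a $d$-embedding is defined on all of $H$, so it is already a solution. Use the decomposition of Proposition~\ref{pre:td}(i). Each window has at most $\alpha+1$ components and at most $(\alpha+1)\Delta^{d+1}$ vertices, and $\Delta_G<\Delta^{d+1}$ by~\eqref{eq:ball}. So each window has at most $n^{\alpha+1}2^{\alpha\Delta^{O(d)}}$ $G$-labellings. List them all and apply Lemma~\ref{lem:dp}.
\end{proof}

\section{Embedding into graphs of bounded connected treewidth}\label{sec:ctw}

At an unmarked branch vertex of $H$, no vertex of $G$ need be a suitable label. We enlarge $G$ so that a label always exists. In this section we write $D$ for $D_G$.

\begin{defi}
A \emph{form} on $U\subseteq V(G)$ is a function $\varphi:U\to\{0,1,2,\ldots\}$ with $\varphi(x)+\varphi(y)\ge D(x,y)$ for all $x,y\in U$. Let $K(U)$ be the set of pointwise minimal forms on $U$. The \emph{injective hull} of $G$ is $K=K(V(G))$, with the metric $D_K(\varphi,\psi)=\max_x|\varphi(x)-\psi(x)|$.
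\end{defi}

The form $D(z,\cdot)$ is minimal, since any form vanishing at $z$ is at least $D(z,\cdot)$. Identifying $z$ with $D(z,\cdot)$ makes $(V(G),D)$ a subspace of $K$. No positive value of a minimal form can be lowered by one, so every $\varphi\in K$ satisfies
\begin{equation}\label{eq:tight}
\varphi(x)=\max_y\,\big(D(x,y)-\varphi(y)\big).
\end{equation}
(If $\varphi(x)=0$, take $y=x$.) For $\varphi,\psi\in K$, this equation turns $\varphi\le\psi+r$ into $\psi\le\varphi+r$. Hence
\begin{equation}\label{eq:oneside}
\varphi\le\psi+r\quad\Longrightarrow\quad D_K(\varphi,\psi)\le r.
\end{equation}

The first lemma is the classical extension property of the hull. Applied to $F^{-1}$, it shows that a solution exists whenever $G$ embeds.

\begin{lem}\label{lem:extend}
Every $1$-Lipschitz map $a\mapsto g_a$ from a nonempty subset $A$ of $(V(H),D_H)$ to $K$ extends to a $1$-Lipschitz map on $V(H)$.
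\end{lem}

\begin{proof}
It suffices to add one vertex $c$. Put $\psi=\min_{a\in A}(g_a+D_H(a,c))$. This is a form, because for all $a,b\in A$,
$$
g_a(x)+D_H(a,c)+g_b(y)+D_H(b,c)\ge g_a(x)+g_b(y)+D_H(a,b)\ge g_a(x)+g_a(y)\ge D(x,y).
$$
Let $g_c\le\psi$ be a minimal form. By~\eqref{eq:oneside}, $D_K(g_c,g_a)\le D_H(a,c)$ for all $a\in A$.
\end{proof}

The hull can be listed one vertex at a time, in the manner of Tsukiyama et al.~\cite{T77}.

\begin{lem}\label{lem:compute}
The hull $K$ can be computed in time $(n|K|)^{O(1)}$.
\end{lem}

\begin{proof}
Every member of $K(U)$ extends to a member of $K$: give it the value $n$ outside $U$ and take a minimal form below the result. So $|K(U)|\le|K|$. Now let $x\notin U$ and $\varphi\in K(U\cup\{x\})$. Put $r=\varphi(x)<n$ and choose $\psi\in K(U)$ with $\psi\le\varphi|_U$. The function with value $r$ at $x$ and $\max\{\psi(y),D(x,y)-r\}$ at $y\in U$ is a form below $\varphi$, so it equals $\varphi$. Thus $K(U\cup\{x\})$ is obtained by testing $n|K(U)|$ functions for minimality.
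\end{proof}

The next lemma is the heart of the proof. Its first part is known; see~\cite{DrG21}.

\begin{lem}\label{lem:hull}
Suppose $G$ has a tree decomposition whose bags have size at most $w$ and diameter at most $\rho$.
\begin{itemize}
\item[(i)] Every point of $K$ is within distance $\rho$ of a vertex of $G$.
\item[(ii)] At most $(2\rho+1)^q$ points of $K$ are within distance $\rho$ of a given vertex $z$, where $q=|B_G(z,3\rho+1)|\cdot(2\rho+1)^w$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\varphi\in K$. The balls $B_G(x,\varphi(x))$ are connected and pairwise intersect, so some bag meets all of them. Any vertex $z$ of that bag has $D(z,\cdot)\le\varphi+\rho$. Apply~\eqref{eq:oneside}.

(ii) Let $D_K(\varphi,z)\le\rho$, so that $\varphi-D(z,\cdot)$ takes values in $\{-\rho,\ldots,\rho\}$. It suffices to partition $V(G)$, independently of $\varphi$, into at most $q$ classes on which this difference is constant. Each vertex of $B_G(z,3\rho)$ gets its own class. Each component $C$ of $G-B_G(z,3\rho)$ contains a vertex at distance $3\rho+1$ from $z$, so it is enough to split $C$ into at most $(2\rho+1)^w$ classes.

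No bag meets both $C$ and $B=B_G(z,2\rho)$, so the subtrees $T_C$ and $T_B$ are disjoint. Let $S$ be the bag at the node of $T_C$ nearest to $T_B$. Then $S\cap B=\emptyset$. Say that a vertex is \emph{behind} $S$ if every path from it to $z$ meets $S$. All vertices of $C$ are behind $S$, since every subtree meeting $T_C$ and $T_B$ contains the chosen node.

If $x$ is behind $S$, then $D(x,S)<D(x,z)-2\rho\le\varphi(x)-\rho$. So if $x$ and $y$ are both behind $S$, then
$$
D(x,y)\le D(x,S)+\rho+D(y,S)<\varphi(x)+\varphi(y).
$$
For $x\in C$, the maximum in~\eqref{eq:tight} is therefore attained at a vertex $y$ that is not behind $S$. Every path from $x$ to such a vertex meets $S$, and hence
$$
\varphi(x)-D(x,z)=\max_{y\text{ not behind }S}\ \min_{s\in S}\ \Big(\big[D(x,s)-D(x,z)\big]+D(s,y)-\varphi(y)\Big).
$$
The right side depends on $x$ only through the vector $(D(x,s)-D(x,z))_{s\in S}$, and we classify the vertices of $C$ by this vector. A shortest path from $x$ to $z$ meets $S$, so it passes within distance $\rho$ of each $s\in S$. Thus $0\le D(x,s)+D(s,z)-D(x,z)\le2\rho$, and each coordinate takes at most $2\rho+1$ values.
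\end{proof}

\begin{theo}\label{thm:main}
Let $H$ have maximum degree at most $\Delta$ and connected treewidth less than $\mu$. We can find a $d$-embedding of $G$ into $H$, or decide that none exists, in time
$$
2^{E}\cdot nN+n^{O(1)},\qquad\mbox{where}\quad E=\Delta^{O(\mu d+d^2)}\cdot(2\mu+4d+1)^{\mu\Delta^{d+1}}.
$$
In particular, the problem is FPT in $d$, $\Delta$, the treewidth of $H$ and the length of a longest geodesic cycle of $H$.
\end{theo}

\begin{proof}
Put $\rho=\mu+2d$ and $w=\mu\Delta^{d+1}$. The constant hidden in $E$ may grow from line to line. Suppose that $F$ is a $d$-embedding.

\emph{The hull is small.} The graph $H$ has a decomposition with bags of size at most $\mu$ and diameter less than $\mu$. By Observation~\ref{obs:windows} and non-contraction, $G$ has one with bags of size at most $w$ and diameter at most $\rho$. Neither has to be computed. By Lemma~\ref{lem:hull} and~\eqref{eq:ball}, $K$ is covered by the balls of radius $\rho$ around the vertices of $G$, and each of these has at most $m=2^E$ points. So $|K|\le nm$. The covering balls that meet a given ball of radius $3\rho$ have centres pairwise at most $8\rho$ apart. Hence a ball of radius $3\rho$ in $K$ has at most $b=m\Delta^{8d\rho+1}$ points.

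\emph{The algorithm.} Compute $K$ and its balls of radius $3\rho$. By Lemma~\ref{lem:compute} this takes time $(nm)^{O(1)}\le m^{O(1)}+n^{O(1)}$. Compute the decomposition of $H$ given by Proposition~\ref{pre:td}(ii). Its windows have diameter at most $3\rho$, and so have at most $\omega=\Delta^{3\rho+1}$ vertices. In each window fix a vertex, and list the $K$-labellings in which all labels are within distance $3\rho$ of the label of that vertex. Each list has at most
$$
L=nm\,(2b)^{\omega}\le n\cdot2^E
$$
entries, and every $K$-labelling of $V(H)$ is listed. By Lemma~\ref{lem:extend} a solution exists. Lemma~\ref{lem:dp} finds one in time $2^E\cdot nN$, and Observation~\ref{obs:solution} turns it into a $d$-embedding.

The last assertion follows from Proposition~\ref{pre:td}(iii), as trees have connected treewidth $1$.
\end{proof}

\begin{rem}
For treewidth at most $\alpha$ and geodesic cycles of length at most $\ell_g$, the bound in~\cite{GKM} is
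$$
O(n^2N)\cdot(\mu\Delta^{d+1})^{\Delta^{O(\mu d+d^2)}}\cdot2^{O\left((4(\mu+d))^{\mu^2\Delta^{d+1}}\right)}+n^{O(1)},\qquad\mu=4f(\alpha,\ell_g).
$$
Theorem~\ref{thm:main} implies it. Indeed, $xy\le x^2+y^2$ and $\mu\ge2$ give $E\le\Delta^{O(\mu d+d^2)}+(4(\mu+d))^{\mu^2\Delta^{d+1}}$. This value of $\mu$ exceeds the connected treewidth when $H$ is a tree. It also does so for $\alpha\ge3$, by Proposition~\ref{pre:td}(iii) and
$$
4f(\alpha,\ell_g)-f(\alpha+1,\ell_g)=3(\alpha-3)\tbinom\alpha2\ell_g-\tfrac12(3\alpha^2-11\alpha+2)>0.
$$
For $\alpha=2$ the formula degenerates to $\mu=4$, which does not bound the connected treewidth of a long cycle. That case has to be read with $\alpha=3$, both in~\cite{GKM} and here.
\end{rem}

\section{Embedding into generalized theta graphs}\label{sec:theta}

Let $H$ consist of internally disjoint paths $P_1,\ldots,P_k$, each ordered from $s$ to $t$. Here we keep the plan of~\cite{GKM}: guess the embedding near $s$ and $t$, guess the extreme vertices on each path, and embed each piece as tightly as possible. Lemmas~\ref{lem:count} and~\ref{lem:dp} make it unnecessary to classify components or to assign them to paths.

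Put $Z=B_H(\{s,t\},2d)$. Call a vertex \emph{inner} if its distance from $\{s,t\}$ exceeds $d$. Its ball of radius $d$ is then the same in $H$ as in its own path. Balls of radius $r\ge1$ have $O(kr)$ vertices in $H$, and hence $O(kdr)$ vertices in $G$ by~\eqref{eq:ball}.

Let $F$ be a $d$-embedding and let $W=F^{-1}(Z)$. We may assume $W\ne\emptyset$. Otherwise the image lies in one $P_i$, as $G$ is connected. We can then slide it towards $s$, because the distance between two vertices of $P_i$ depends only on their distance along $P_i$. Call $P_i$ \emph{used} if it meets the image, and let $F(x_i)$ and $F(y_i)$ be the first and last images on it. In each component $C$ of $G-W$, fix a vertex $u_C$ farthest from $W$.

\begin{lem}\label{lem:ends}
Let $P_i$ be used. If one of $x_i,y_i$ lies in a component $C$ of $G-W$, then it is within distance $2d$ of $u_C$, and the other lies in $W$.
\end{lem}

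\begin{proof}
By symmetry let $x_i\in C$. The images of $C$ are inner, so $C$ and its neighbours are mapped into $P_i$. Let $Q$ be a shortest path from $x_i$ to $W$. Its image moves along $P_i$ in steps of length at most $d$. As $F(x_i)$ is the first image, it ends within $2d$ steps of $t$, and so $y_i\in W$. On the way it reaches or jumps over $F(u_C)$. So some $v\in Q$ has $D_G(v,u_C)\le D_H(F(v),F(u_C))\le d$. Then
$$
D_G(x_i,v)=D_G(x_i,W)-D_G(v,W)\le D_G(u_C,W)-D_G(v,W)\le d,
$$
and $D_G(x_i,u_C)\le2d$ follows.
\end{proof}

\begin{defi}
The \emph{guess} of $F$ consists of $F|_W$ and the vertices $x_i,y_i$ of the used paths. A \emph{candidate} for a used path $P_i$ is a $G$-labelling of the graph $P_i$ such that
\begin{itemize}
\item[(i)] its marks in $Z$, with their labels, are those of $F^{-1}$ on $P_i\cap Z$;
\item[(ii)] its inner marks are satisfied;
\item[(iii)] its first and last marks have labels $x_i$ and $y_i$, and each is at its guessed position if its label is in $W$.
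\end{itemize}
Its \emph{span} is the subpath between its first and last marks. A candidate is \emph{best} if it has the fewest marks and, subject to that, the shortest span.
\end{defi}

\begin{lem}\label{lem:best}
Every used path has a candidate. The marks of any best candidates, one for each used path, together form the inverse of a $d$-embedding.
\end{lem}

\begin{proof}
By Observation~\ref{obs:walk}, $F$ itself gives candidates. So the best candidates have at most $n$ marks in total. All these marks are satisfied: the inner ones by (ii), and the others by (i), since their balls of radius $d$ lie in $Z$. By Lemma~\ref{lem:count} there are exactly $n$ marks, and they form the inverse of a map $F'$ that expands distances by a factor of at most $d$. Also $F'=F$ on $W$. Each best candidate thus has as many marks as the one given by $F$, so its span is no longer. By Lemma~\ref{lem:ends} the two spans share their first or their last vertex. Hence the new span lies inside the old one.

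For non-contraction, cut a shortest path of $H$ at its marks. It then suffices to show that a path $Q$ from $F'(x)$ to $F'(y)$ without internal marks has length at least $D_G(x,y)$. If $Q$ uses an edge of a new span, then it lies in that span, and its labels give the bound. Otherwise we claim that $Q$ contains $F(x)$. This is clear if $x\in W$. If $x\notin W$, then $F'(x)$ is an end of its span, whose other end is in $Z$. So $Q$ runs away from the span up to the end of that path $P_i$, as there are no marks on the way. It therefore visits the corresponding end $F(x)$ of the old span. Likewise $Q$ contains $F(y)$, so its length is at least $D_H(F(x),F(y))\ge D_G(x,y)$.
\end{proof}

\begin{theo}
If $H$ is a generalized theta graph with $k$ paths, then we can find a $d$-embedding of $G$ into $H$, or decide that none exists, in time $O(N)+n^5(2kd)^{O(kd)}$.
\end{theo}

\begin{proof}
An embedding that meets $Z$ stays within distance $2dn$ of $\{s,t\}$, and only distances below $dn$ occur in it. So in time $O(N)$ we may shorten every path longer than $5dn$ to length $5dn$.

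Each of $B_H(s,2d)$ and $B_H(t,2d)$ has $O(kd)$ vertices, and its preimage lies in a ball of radius $4d$ in $G$. This leaves $n^2(2kd)^{O(kd)}$ choices for $F|_W$. The graph $G-W$ has at most $|W|\Delta_G=O(k^2d^2)$ components. By Lemma~\ref{lem:ends}, there are then $(2kd)^{O(k)}$ choices for all the $x_i$ and $y_i$.

For each guess and each used path $P_i$, one end of the span is known, and we try the $O(dn)$ positions of the other. Conditions (i)--(iii) now concern single vertices and balls of radius $d$. We impose them on the lists in Lemma~\ref{lem:dp}(i), with host $P_i$ and its edges as bags. Observation~\ref{obs:list} gives $L=n(2kd)^{O(d)}$. So all best candidates for one guess are found in time $k\cdot O(dn)^2\cdot L\,d^{O(1)}=n^3(2kd)^{O(d)}$. Finally we test directly whether their marks define a $d$-embedding. By Lemma~\ref{lem:best}, the test succeeds for the guess of $F$.
\end{proof}

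\section{Conclusion}

All four algorithms rest on one labelling problem and one dynamic program. We have treated unweighted graphs and non-contracting embeddings, the setting of the four theorems of~\cite{GKM}, and have not revisited the variants with weights or scaling discussed there. The running time in Theorem~\ref{thm:main} is still triply exponential in $d$. The third exponential comes only from Lemma~\ref{lem:hull}(ii), and we do not know whether it is needed.

\end{document}
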